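\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of radial symmetry]{An elementary proof of radial symmetry for diffusion equations with discontinuous nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Serra's theorem on the radial symmetry of nonnegative solutions of $-\Delta_p u=f(u)$ in a ball, with $f\ge0$ possibly discontinuous. A single argument covers all $1<p<\infty$, all $n\ge2$ and all locally bounded $f\ge 0$. We test the equation with an explicit function, made of maxima and minima of reflections and translations of $u$, which has exactly the same energy as $u$. The isoperimetric inequality, the Pohozaev identity, continuous Steiner symmetrization and maximum principles are not used.
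\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a ball and let $1<p<\infty$. We study the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta_p u:=-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=f(u)\quad&\text{in }\Omega,\\
u\ge0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
For $p=2$ and Lipschitz $f$, positive solutions are radial by the theorem of Gidas, Ni and Nirenberg \cite{GNN}. P.-L.~Lions \cite{Li} found that, if $p=n=2$ and $f\ge0$, no continuity of $f$ is needed, and Kesavan and Pacella \cite{KP} extended this to $p=n\ge 2$. Serra \cite{Se} then proved radial symmetry for locally bounded $f\ge0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p\ge n$;
\item[(b)] $p<n$ and $\phi\le f\le\frac{np}{n-p}\,\phi$, with $\phi\ge0$ nonincreasing.
\end{enumerate}
Recently, Zhan \cite{Zh} showed that these restrictions can be dropped.

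The purpose of this note is to prove Serra's theorem by elementary means. Conditions (a) and (b) play no role in the argument, so we state the result without them.

\begin{thm}\label{main}
Let $n\ge2$, $1<p<\infty$, and let $f:[0,\infty)\to[0,\infty)$ be measurable and locally bounded. Every weak solution $u\in C^1(\Omega)\cap C^0(\overline\Omega)$ of \eqref{eq} in a ball $\Omega\subset\R^n$ is radial and radially nonincreasing. Unless $u\equiv0$, the set $\{0<u<\max_{\overline\Omega}u\}$ is an annulus or a punctured ball, and $\frac{\partial u}{\partial r}<0$ in it.
\end{thm}

Two methods have been used for such nonlinearities. The one of \cite{Li,KP,Se} plays the isoperimetric inequality against the Pohozaev identity. In \cite{Se} it also requires the coarea formula, the Gauss--Green theorem and the isoperimetric equality case for sets of finite perimeter, and, under (b), a theorem of Lou \cite{Lo} on the critical set of $u$. It has the advantage of extending to anisotropic and weighted problems \cite{DPV}, where reflections are not available.

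The second method is Brock's continuous Steiner symmetrization \cite{Br1,Br2}, a flow $u^t$ of rearrangements of $u$. Testing the equation with $u^t-u$ shows that the Dirichlet integral changes by $o(t)$. By \cite[Theorem 6.2]{Br2}, this forces a reflection property of $\nabla u$, called local symmetry. By \cite[Theorem 6.1]{Br2}, the set $\{\nabla u\ne0\}$ then consists of annuli on which $u$ is radial. Zhan \cite{Zh} proves the $o(t)$ estimate for measurable $f$ and general quasilinear operators, and concludes by these two theorems and the Hopf lemma. That proof rests on the construction of the flow, its P\'olya--Szeg\H{o} inequality and the analysis of first order equality in it. It assumes $u\in C^1(\overline\Omega)$, which for \eqref{eq} follows from \cite{Lb}.

We follow Brock's plan of testing with a nearby rearrangement and passing through local symmetry, but we do not need the flow or any of its theory. The central object is the energy
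\begin{equation}\label{energy}
E(w)=\int_{\R^n}\Bigl(\frac1p|\nabla w|^p-F(w)\Bigr)dx,\qquad F(t)=\int_0^tf(\tau)\,d\tau .
\end{equation}
The total energy of two functions does not change if they are replaced by their maximum and their minimum. This is the principle behind polarization; see Brock and Solynin \cite{BS}. Given a hyperplane, we make such exchanges one after another, as in one pass of bubble sort, and obtain a function $v_\eps$ at distance $O(\eps)$ from $u$ with $E(v_\eps)=E(u)$. Since $u$ is a solution, this gives $\int D(\nabla u,\nabla v_\eps)=o(\eps)$, where
\begin{equation}\label{D}
D(\xi,\eta)=\frac1p|\eta|^p-\frac1p|\xi|^p-|\xi|^{p-2}\xi\cdot(\eta-\xi).
\end{equation}
The function $D$ is continuous and, by strict convexity, positive for $\xi\neq\eta$. If local symmetry failed, then for a suitable hyperplane $v_\eps$ would equal the mirror image of $u$ on a layer of width comparable to $\eps$, and that layer alone would contribute a fixed multiple of $\eps$ to the integral.

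The function $v_\eps$ and this use of it are, as far as we know, new. The conclusions of Lemmas \ref{reflection} and \ref{annuli} are known from \cite[Lemma 3.1]{Zh} and \cite[Theorem 6.1]{Br2}, respectively, and we prove both in full. The only tools are basic properties of Sobolev functions, Lebesgue's differentiation theorem, Sard's lemma in one variable and the implicit function theorem.

\begin{rem}\label{weak}
Since $u$ may be constant on a set of positive measure, $f$ is understood to be defined at every point, and $f(u)\in L^\infty(\Omega)$ as in \cite{Se}. A weak solution satisfies
\begin{equation}\label{weakeq}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_\Omega f(u)\varphi
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$, and hence for Lipschitz $\varphi$ with compact support in $\Omega$. The choice $\varphi=(u-\delta)^+$ bounds $\int_{\{u>\delta\}}|\nabla u|^p$ independently of $\delta>0$. Thus $u\in W^{1,p}_0(\Omega)$, and \eqref{weakeq} holds for all $\varphi\in W_0^{1,p}(\Omega)$. No other regularity at the boundary will be needed.
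\end{rem}

\section{Preliminaries and proof of Theorem \ref{main}}

Throughout this section $u$ is as in Theorem \ref{main}, extended by zero to $\R^n$. There are three lemmas. The first constructs $v_\eps$, the second deduces local symmetry, and the third describes the set $\{\nabla u\ne0\}$. The sign of $f$ enters only afterwards.

We write $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$. Points of $\R^n$ are written $(s,z)\in\R\times\R^{n-1}$, and $z$ is omitted from formulas in which it is fixed. For instance, $\min_{[a,b]}u$ stands for $\min_{a\le s\le b}u(s,z)$.

\begin{lem}\label{competitor}
Suppose that the center of $\Omega$ lies in $\{s\le0\}$. For each $\eps>0$ there is a continuous function $v=v_\eps\in W_0^{1,p}(\Omega)$, equal to zero outside $\Omega$, such that
\begin{enumerate}
\item[(i)] $E(v)=E(u)$;
\item[(ii)] $\min_{[s,s+\eps]}u\le v(s)\le\max_{[s,s+\eps]}u$ for all $s\in\R$;
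\item[(iii)] $v(s)=u(-s)$ whenever $s\ge\eps$ and $u(s+\eps)\le u(-s)=\min_{[-s,s]}u$.
\end{enumerate}
\end{lem}

\begin{proof}
We define $v$ together with two auxiliary functions $g,h$ on $\{s\ge0\}$. Start with
\begin{equation}\label{start}
h(s)=\begin{cases}
u(s)\vee u(\eps-s)&\text{for }0\le s\le\eps/2,\\
u(s)\wedge u(\eps-s)&\text{for }\eps/2\le s\le\eps.
\end{cases}
\end{equation}
Then set, successively for $s$ in $[0,\eps]$, $[\eps,2\eps]$, and so on,
\begin{align}
v(-s)&=h(s)\vee u(-s),& g(s)&=h(s)\wedge u(-s),\label{left}\\
v(s)&=g(s)\vee u(s+\eps),& h(s+\eps)&=g(s)\wedge u(s+\eps).\label{right}
\end{align}
Since $g(0)=u(0)$, both definitions of $v(0)$ give $u(0)\vee u(\eps)$, and both definitions of $h(\eps)$ give $u(0)\wedge u(\eps)$. By induction all the pieces match, so $v,g,h$ are continuous in $(s,z)$ and belong to $W^{1,p}$ on slabs of finite width. They are nonnegative, and
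\begin{equation}\label{hbound}
g\le h,\qquad h(s)\le u(s)\wedge u(\eps-s)\quad\text{for }s\ge\eps/2 .
\end{equation}
In particular they have bounded support.

(i) Let $E(w;I)$ be the integral in \eqref{energy} taken over $I\times\R^{n-1}$. For Sobolev functions $w_1,w_2\ge0$ we have
\[
E(w_1\vee w_2;I)+E(w_1\wedge w_2;I)=E(w_1;I)+E(w_2;I),
\]
because at almost every point the two values, with their gradients, are either kept or exchanged. The energy is also invariant under reflections and translations. Thus \eqref{start}, \eqref{left} and \eqref{right} give, in this order,
\begin{align*}
E(h;(0,\eps))&=E(u;(0,\eps)),\\
E(v;(-\infty,0))+E(g;(0,\infty))&=E(h;(0,\infty))+E(u;(-\infty,0)),\\
E(v;(0,\infty))+E(h;(\eps,\infty))&=E(g;(0,\infty))+E(u;(\eps,\infty)).
\end{align*}
When we add these identities, $g$ and $h$ cancel and (i) remains.

(ii) For every $s\ge0$,
\begin{equation}\label{hmax}
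h(s)\le\max_{[s,s+\eps]}u\qquad\text{and}\qquad h(s)\le\max_{[-s,-s+\eps]}u .
\end{equation}
For $s\ge\eps/2$ this follows from \eqref{hbound}, and for $s\le\eps/2$ each of the two intervals contains both $s$ and $\eps-s$. Now (ii) follows from
\begin{equation}\label{vbound}
u(s+\eps)\le v(s)\le h(s)\vee u(s+\eps),\qquad u(-s)\le v(-s)=h(s)\vee u(-s).
\end{equation}

(iii) By induction, $h(s)$ and $g(s)$ are among the values taken by $u$ on $[-s,s\vee\eps]$. Also $g(s)\le u(-s)$. Under the hypothesis of (iii) this forces $g(s)=u(-s)$, and then $v(s)=u(-s)$ by \eqref{right}.

It remains to check the boundary condition. Let $s\ge0$ and suppose that one of the points $(\pm s,z)$ is outside $\Omega$. Since the center of $\Omega$ is in $\{s\le0\}$, the whole ray $[s,\infty)\times\{z\}$ is outside $\Omega$. Then $h(s)=0$ by \eqref{hmax}, and $v$ vanishes at the given point by \eqref{vbound}. So $v=0$ outside $\Omega$. Being the limit in $W^{1,p}$ of $(v-\delta)^+$ as $\delta\downarrow0$, it belongs to $W^{1,p}_0(\Omega)$.
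\end{proof}

To picture the construction, suppose that a section $\{s:u(s,z)>t\}$ is an interval with midpoint $m$ containing $[0,\eps]$. In passing from $u$ to $v_\eps$, this interval stays in place if $m\le0$, is translated by $-\eps$ if $m\ge\eps/2$, and is reflected about $s=0$ if $0<m<\eps/2$. The next proof exploits the last case.

\begin{lem}\label{reflection}
Let $x,y\in\Omega$ be distinct points with $u(x)=u(y)$, and assume that $u>u(x)$ on the open segment between them. Then, with $e=(y-x)/|y-x|$,
\begin{equation}\label{refl}
\nabla u(y)=\nabla u(x)-2\,(\nabla u(x)\cdot e)\,e .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\nabla u\cdot e\neq0$ at both $x$ and $y$. Indeed, by Sard's lemma, the restriction of $u$ to the segment has regular values $t_k\downarrow u(x)$. Within the segment, take the component of $\{u>t_k\}$ that contains the midpoint. Its endpoints satisfy the hypotheses and the extra assumption, and they tend to $x$ and $y$. Since $\nabla u$ is continuous, \eqref{refl} passes to the limit.

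The statement is symmetric in $x$ and $y$. After exchanging them if necessary, we can choose coordinates in which $x=(a,0)$, $y=(-a,0)$, $a>0$, and the center of $\Omega$ lies in $\{s\le0\}$. Then $\partial_su(x)<0<\partial_su(y)$. In terms of $\bar u(s,z)=u(-s,z)$, the claim is that $\nabla\bar u(x)=\nabla u(x)$.

Let $v_\eps$ be given by Lemma \ref{competitor}. We first show that
\begin{equation}\label{small}
\int_\Omega D(\nabla u,\nabla v_\eps)=o(\eps)\qquad\text{as }\eps\downarrow0 .
\end{equation}
By (i), and by \eqref{weakeq} with $\varphi=v_\eps-u$,
\[
\int_\Omega D(\nabla u,\nabla v_\eps)=\int_\Omega\bigl\{F(v_\eps)-F(u)-f(u)(v_\eps-u)\bigr\}=\int_\Omega q_\eps\,(v_\eps-u),
\]
where $q_\eps=\frac{F(v_\eps)-F(u)}{v_\eps-u}-f(u)$ if $v_\eps\ne u$, and $q_\eps=0$ otherwise. By (ii), $0\le v_\eps\le\max u$ and $v_\eps\to u$ pointwise. Hence $|q_\eps|\le C$ with $C$ independent of $\eps$, and $q_\eps\to0$ wherever $F'(u)$ exists and equals $f(u)$. This is the case almost everywhere in $\{\nabla u\neq0\}$: we have $F'=f$ outside a null set of values, and near a noncritical point $u$ is one coordinate of a $C^1$ diffeomorphism. Again by (ii), almost everywhere,
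\[
\frac{|v_\eps-u|}{\eps}\le d_\eps:=\frac1\eps\int_0^\eps|\partial_su(s+\tau,z)|\,d\tau ,
\]
and $d_\eps\to|\partial_su|$ in $L^1(\R^n)$. Therefore, by dominated convergence,
\[
\frac1\eps\int_\Omega|q_\eps|\,|v_\eps-u|\le\int_\Omega|q_\eps|\,|\partial_su|+C\,\bigl\|d_\eps-|\partial_su|\bigr\|_{L^1}\longrightarrow0,
\]
which proves \eqref{small}.

Suppose now that $\nabla\bar u(x)\ne\nabla u(x)$. Then there are $\kappa>0$ and a small open ball $N\subset\Omega\cap\{s>a/2\}$ centered at $x$ such that, in $N$ and for all small $\eps$,
\[
D(\nabla u,\nabla\bar u)\ge\kappa,\qquad u(s+\eps)\le u(s)-\kappa\eps,\qquad\min_{[-s,s]}u=u(s)\wedge u(-s).
\]
The last property holds because $\partial_su<0$ near $x$ and $\partial_su>0$ near $y$, while near the remaining compact part of the segment $u$ exceeds $u(x)$ by a fixed amount. By (iii), it follows that $v_\eps=\bar u$ in the open set
\[
Z_\eps=N\cap\{0<u-\bar u<\kappa\eps\}.
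\]
The $C^1$ function $u-\bar u$ vanishes at $x$ and its gradient does not. Using it as a local coordinate, we see that $|Z_\eps|\ge\kappa'\eps$ for some $\kappa'>0$ and all small $\eps$. Since $D\ge0$, we obtain
\[
\int_\Omega D(\nabla u,\nabla v_\eps)\ge\int_{Z_\eps}D(\nabla u,\nabla\bar u)\ge\kappa\kappa'\eps,
\]
contrary to \eqref{small}.
\end{proof}

The next lemma follows from \eqref{refl} by calculus alone.

\begin{lem}\label{annuli}
Each connected component $U$ of $G=\{x\in\Omega:\nabla u(x)\ne0\}$ has the form $\{r_1<|x-c|<r_2\}$, with $c\in\R^n$ and $0\le r_1<r_2$. In $U$, the function $u$ depends only on $r=|x-c|$, and $u'(r)<0$.
\end{lem}

\begin{proof}
Let $x\in G$, $\xi=\nabla u(x)$, and let $e$ be a unit vector with $\xi\cdot e>0$. Since $u\ge0$ and $\xi\neq0$, we have $u(x)>0$. Hence there is a smallest $\rho=\rho(x,e)>0$ with
\begin{equation}\label{return}
u(x+\rho e)=u(x).
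\end{equation}
Lemma \ref{reflection} applies to $x$ and $y=x+\rho e$, and gives $\nabla u(y)\cdot e=-\xi\cdot e<0$. Thus the function $\tau\mapsto u(x+\tau e)-u(x)$ is positive on $(0,\rho)$ and has simple zeros at both ends. This situation persists under small changes of $(x,e)$, and $\rho$ is of class $C^1$ by the implicit function theorem. Differentiate \eqref{return} with respect to $e$, in a direction $w\perp e$, and then with respect to $x$. Using \eqref{refl} we find
\begin{equation}\label{derivatives}
(\xi\cdot e)\,\partial_w\rho=\rho\;\xi\cdot w,\qquad\nabla_x\rho=-2e .
\end{equation}

The first identity says that $\rho/(\xi\cdot e)$ is constant on the hemisphere $\{e:\xi\cdot e>0\}$. Call this constant $2\lambda(x)>0$ and put $c(x)=x+\lambda(x)\nabla u(x)$, so that
\[
\rho(x,e)=2\,(c(x)-x)\cdot e .
\]
The second identity in \eqref{derivatives} now reads $\nabla_x(c(x)\cdot e)=0$. Near any point of $G$ we can use it for $n$ linearly independent vectors $e$. Hence $c(x)$ is locally constant, and equals a fixed point $c$ throughout $U$.

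Let $x\in U$. As $e$ runs over the hemisphere, the points $x+2((c-x)\cdot e)e$, together with $x$, fill the sphere with center $c$ through $x$. By \eqref{refl} this sphere lies in $G$, and, being connected, it lies in $U$. So the bounded, connected, open set $U$ is a union of spheres of positive radius centered at $c$, and it has the stated form. Finally, $\nabla u(x)=(c-x)/\lambda(x)$ in $U$, which shows that $u$ is radial there with $u'<0$.
\end{proof}

We can now bring in the hypothesis $f\ge0$ and conclude.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Omega=\{|x|<R\}$. If $G$ is empty, then $u\equiv0$. Otherwise, let $U=\{r_1<|x-c|<r_2\}$ be any component of $G$. Taking radial test functions supported in $U$ in \eqref{weakeq}, we get
\[
\bigl(r^{n-1}|u'(r)|^{p-1}\bigr)'=r^{n-1}f(u(r))\ge0\qquad\text{in }(r_1,r_2),
\]
in the sense of distributions. So the positive function $r^{n-1}|u'|^{p-1}$ is nondecreasing, and $|\nabla u|$ stays bounded away from zero as $r\uparrow r_2$. On the other hand, $\nabla u=0$ on $\partial U\cap\Omega$, because $U$ is a component of $G$. Hence the sphere $\{|x-c|=r_2\}$ is contained in $\partial\Omega$, which means that $c=0$ and $r_2=R$.

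Any two annuli of this kind intersect, so $G$ has only one component, say $G=\{r_1<|x|<R\}$. In $G$ the function $u$ is radial with $\frac{\partial u}{\partial r}<0$. In $\{|x|\le r_1\}$ its gradient vanishes, so it is constant there. Thus $u$ is radial and nonincreasing, and $\{0<u<\max_{\overline\Omega}u\}=G$. This set is an annulus if $r_1>0$ and a punctured ball if $r_1=0$.
\end{proof}

\end{document}
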